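\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\D}{\mathcal{D}^0}
\newcommand{\Pm}{\mathcal{P}^0_-}
\newcommand{\Pp}{\mathcal{P}^0_+}
\newcommand{\HL}{\mathfrak{H}_\Lambda}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\EE}{\mathcal{E}^0_{\mathrm{BDF}}}
\newcommand{\Enr}{\mathcal{E}_{\mathrm{nr}}}
\newcommand{\enr}{e_{\mathrm{nr}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\Is}{\mathrm{I}_{\mathrm{s}}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\nr}[1]{\lVert #1\rVert}
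\newcommand{\nx}[1]{\lVert #1\rVert_{\mathrm{Ex}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\px}[2]{\langle #1,#2\rangle_{\mathrm{Ex}}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\title{\textbf{The positronium and the dipositronium in the
Bogoliubov-Dirac-Fock model: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bogoliubov-Dirac-Fock (BDF) energy describes electrons and the Dirac sea
in the mean-field approximation. Sok showed that it has a critical point
representing the para-positronium, as well as critical points made of $2j+1$
electron-positron pairs for each half integer $j$, and he identified their
non-relativistic limits.

We obtain all these results from one short argument. We take the exchange
field as the unknown, and minimize over a ball of a Hilbert space the sum of a
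convex function and of an eigenvalue. No mountain pass, perturbed variational
principle or Cauchy expansion is needed.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Dirac operator}

In units where $\hbar$, $c$ and the bare mass of the electron equal $1$, the
free Dirac operator on $\mathfrak{H}=L^2(\mathbb{R}^3,\mathbb{C}^4)$ is
\[
D_0=\beta-i\boldsymbol{\alpha}\cdot\nabla,\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\alpha_k=\begin{pmatrix}0&\sigma_k\\\sigma_k&0\end{pmatrix},
\]
the $\sigma_k$ being the Pauli matrices \cite{Th}. Its negative energy states
form the Dirac sea, and a hole in the sea is a positron. We split
$\psi=\psi_\uparrow+\psi_\downarrow$ into its upper and lower spinors, on which
$\beta=1$ and $\beta=-1$ respectively. The $L^2$ norm is written $\nr{\cdot}$.

\subsection{Positronium and dipositronium}

An electron and a positron can bind into a positronium, called ortho or para
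according to the spin state, and two such pairs can bind into a dipositronium.
In the BDF model these states were constructed by Sok: the ortho-positronium in
\cite{Sok2}, and the other two in \cite{Sok3}.

In \cite{Sok3} the para-positronium comes from a mountain pass on a manifold of
projectors, with an index argument for loops moved by the gradient flow. The
dipositronium comes from a separate argument based on the Borwein-Preiss
principle. Both use the Cauchy expansion of the polarized vacuum and a proof of
strong convergence for almost critical sequences. We are not aware of another
proof.

Here we complete the square in the exchange term and minimize over the
auxiliary field. The resulting problem has no nonlinear constraint. Hence a weak
limit of a minimizing sequence is a minimizer as soon as the weak limit of one
eigenfunction is not zero.

The ingredients have a history. Completing the square is the
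Hubbard-Stratonovich device, familiar from Pekar's polaron, and a related
functional of two variables was used in Hartree-Fock theory by Canc\`es and
Le~Bris \cite{CLB}. Dolbeault, Gontier, Pizzichillo and Van Den Bosch
\cite{DGPV} solve a nonlinear Dirac equation by optimizing an eigenvalue in the
gap over a local potential. The first two points of Lemma~\ref{vac} are a form
of the stability argument of \cite{BBHS,HLS}, and Lemma~\ref{nr} is a standard
compactness argument \cite{BL,Lions}. We prove both lemmas in full. Apart from
textbook facts, we only import the properties of the free vacuum listed in
Section~\ref{sD}, and Lieb's uniqueness theorem, which serves to name the limit
in Theorem~\ref{main1}.

\subsection{Symmetries}

\noindent -- Let $\mathbf{S}$ be the group of spinor rotations, that is, the
image of $\mathbf{SU}(2)$ generated by the total angular momentum $\mathbf{J}$.
The charge conjugation $\Ch$, the operator $\Is$ and the parity $\tau$ are
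\[
\Ch\psi=i\beta\alpha_2\ov{\psi},\qquad
\Is=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\tau\psi(x)=\beta\psi(-x).
\]
We have $\Ch^2=1$ and $\Is^2=-1$. The maps $\Ch$ and $\Is$ commute with each
other and with $\mathbf{S}$, and they anticommute with $\beta$, $\tau$ and
$D_0$. The operator $D_0$ commutes with $\mathbf{S}$ and $\tau$.

\smallskip
\noindent -- Let $j\in\frac12+\mathbb{Z}_+$, $\eps=\pm$ and
$\kappa=\eps(j+\frac12)$. The joint eigenspaces of $\mathbf{J}^2$, $\mathrm{J}_3$
and $\tau$ are the partial wave spaces $\hh_{j,k,\eps}$, $k=-j,\dots,j$, made of
the functions
\begin{equation}\label{pw}
a(r)\Phi^+_{k,\kappa}(\omega)+b(r)\Phi^-_{k,\kappa}(\omega),\qquad
x=r\omega,\quad a,b\in L^2(\mathbb{R}_+,r^2dr).
\end{equation}
Here $\Phi^+_{k,\kappa}$ and $\Phi^-_{k,\kappa}$ are the normalized upper and
lower spherical spinors \cite[Section 4.6]{Th}. For fixed $(a,b)\ne0$, the $2j+1$
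functions \eqref{pw} span an irreducible representation of $\mathbf{S}$, said to
be \emph{of type} $(j,\eps)$. Its image by $\Ch$ is of type $(j,-\eps)$. For a
unit vector $f\in\hh_{j,j,\eps}$, we write $\Gamma_f$ for the projector onto the
representation generated by $f$.

\subsection{The BDF model}

The model goes back to Chaix and Iracane \cite{CI}, and we use it in the form of
\cite{HLS,HLSo}, without external field. Its parameters are the coupling constant
$\alpha>0$ and the cut-off $\Lambda$. Let $\Pi_\Lambda$ be the projector onto
\[
\HL=\{f\in\mathfrak{H},\ \operatorname{supp}\widehat f\subset B(0,\Lambda)\}.
\]
Operators on $\HL$ are extended by zero to $\mathfrak{H}$. The free vacuum is
$\Pm=\chi_{(-\infty,0)}(\D)$, where $\D$ is the dressed Dirac operator on $\HL$
described in Section~\ref{sD}. We set $\Pp=\Pi_\Lambda-\Pm$ and
$m=\inf\sigma(|\D|)$.

The set $\mathscr{N}$ of states consists of the orthogonal projectors $P$ of
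$\HL$ such that $Q=P-\Pm$ belongs to the Hilbert-Schmidt class $\mathfrak{S}_2$.
We write $\Tr_{\Pm}A=\Tr(\Pp A\Pp+\Pm A\Pm)$,
$\rho_Q(x)=\Tr_{\mathbb{C}^4}Q(x,x)$ and
\[
D(\rho,\rho')=\iint\frac{\ov{\rho(x)}\rho'(y)}{|x-y|}\,dx\,dy,\qquad
\px{X}{Z}=\iint\frac{\Tr_{\mathbb{C}^4}\big(X(x,y)^*Z(x,y)\big)}{|x-y|}\,dx\,dy.
\]
Let $R_X$ be the operator with kernel $X(x,y)/|x-y|$. The energy and the
mean-field operator are
\begin{align*}
\EE(Q)&=\Tr_{\Pm}(\D Q)+\frac\alpha2\big(D(\rho_Q,\rho_Q)-\nx{Q}^2\big),\\
D_Q^{(\Lambda)}&=\D+\alpha\Pi_\Lambda\big(\rho_Q*|\cdot|^{-1}-R_Q\big)\Pi_\Lambda .
\end{align*}
Since $Q^2=\Pp Q\Pp-\Pm Q\Pm$, the kinetic term equals $\Tr(|\D|Q^2)$.

\subsection{Minimizers and critical points}

Let $\mathscr{M}=\{P\in\mathscr{N},\ \Tr_{\Pm}Q=0\}$ be the manifold of neutral
states. The derivative of the energy along a curve $e^{tA}Pe^{-tA}$ is
$\Tr(A[P,D_Q^{(\Lambda)}])$, so $P$ is a critical point when it commutes with
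$D_Q^{(\Lambda)}$. The two symmetry classes of \cite{Sok3} are
\begin{align*}
\mathscr{M}_{\mathscr{I}}&=\{P\in\mathscr{M},\ \Is Q\Is^{-1}=-Q\},\\
\mathscr{W}&=\{P\in\mathscr{M},\ \Ch Q\Ch=-Q\text{ and }UQU^{-1}=Q
\text{ for all }U\in\mathbf{S}\}.
\end{align*}
We call $\mathscr{W}_{j,\eps}$ the set of $P\in\mathscr{W}$ such that
$\Ran P\cap\Ran\Pp=\Ker(Q-1)$ contains an irreducible representation of type
$(j,\eps)$.

\begin{notation}
With $g_1$ as in Section~\ref{sD}, we put
\[
v=g_1'(0),\qquad \lambda=\frac{v^2}{\alpha m},\qquad
U_\lambda f=\lambda^{3/2}f(\lambda\,\cdot).
\]
The infimum of the Pekar energy $\nr{\nabla u}^2-D(|u|^2,|u|^2)$ under the
constraint $\nr{u}=1$ is $E_{\mathrm{PT}}(1)$. By \cite{Lieb}, its scalar
minimizer is unique up to translation and phase, and can be taken positive and
radial. We call it $\phi$. For $a\in H^1(\mathbb{R}_+,r^2dr)$ of unit $L^2$ norm,
we set
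\[
\mathcal{E}_{j,\eps}(a)=\Tr(-\Delta\Gamma_u)-\nx{\Gamma_u}^2,\qquad
u=a\Phi^+_{j,\kappa}.
\]
\end{notation}

The next three statements are Theorems 1 and 2 and Proposition 2 of \cite{Sok3},
whose arXiv version we follow (see Remark~\ref{compare}).

\begin{theorem}\label{main1}
There are $\alpha_0,L_0,\Lambda_0>0$ with the following property. If
\begin{equation}\label{regime}
\alpha\le\alpha_0,\qquad\alpha\log\Lambda\le L_0,\qquad\Lambda\ge\Lambda_0,
\end{equation}
then $\EE$ has a critical point $\ov P=\Pm+\ov Q\in\mathscr{M}_{\mathscr{I}}$ of
the form
\[
\ov P=\chi_{(-\infty,0)}\big(D^{(\Lambda)}_{\ov Q}\big)
+\kb{\psi}{\psi}-\kb{\Is\psi}{\Is\psi},
\]
where $\nr{\psi}=1$, $D^{(\Lambda)}_{\ov Q}\psi=\mu\psi$ and $0<\mu<m$. As
$\alpha\to0$ in the regime \eqref{regime}, $U_\lambda\psi$ tends in $H^1$ to the
Pekar minimizer $(\phi,0,0,0)$.
\end{theorem}

\begin{theorem}\label{main2}
For each $j\in\frac12+\mathbb{Z}_+$ there is $\alpha_j>0$ such that, for $\eps=\pm$
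and $\alpha\le\alpha_j$ in the regime \eqref{regime}, $\EE$ has a minimizer
$\ov P=\Pm+\ov Q$ over $\mathscr{W}_{j,\eps}$ with the following properties.
\begin{enumerate}
\item The space $\Ran\ov P\cap\Ran\Pp$ is irreducible of type $(j,\eps)$.
\item $\ov P$ is a critical point on $\mathscr{M}$, and
\[
\ov P=\chi_{(-\infty,0)}\big(D^{(\Lambda)}_{\ov Q}\big)
+\Gamma_\psi-\Ch\Gamma_\psi\Ch,
\]
where $\psi=a\Phi^+_{j,\kappa}+b\Phi^-_{j,\kappa}$ is a unit vector,
$D^{(\Lambda)}_{\ov Q}\psi=\mu\psi$ and $0<\mu<m$.
\item Any sequence of parameters with $\alpha\to0$ has a subsequence along which,
in $H^1(\mathbb{R}_+,r^2dr)$, $U_\lambda a$ tends to a minimizer of
$\mathcal{E}_{j,\eps}$ and $U_\lambda b$ tends to $0$.
\end{enumerate}
\end{theorem}

The dipositronium is the case $j=\frac12$.

\begin{proposition}\label{energy}
The energies of these states are, respectively,
\[
2m+\frac{\alpha^2m}{v^2}E_{\mathrm{PT}}(1)+\mathcal{O}(\alpha^3)
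\quad\text{and}\quad
2(2j+1)m+\frac{\alpha^2m}{v^2}\min\mathcal{E}_{j,\eps}+\mathcal{O}(\alpha^3).
\]
\end{proposition}

\begin{remark}\label{compare}
In \cite[Theorem 2]{Sok3} the minimum is taken over the set
$\mathscr{W}_{\mathbf{t}X^{j-1/2}}$ of those $P\in\mathscr{W}$ for which
$\Ran P\cap\Ran\Pp$ splits into an odd number of representations of type
$(j,\eps)$ and an even number of every other type. This set lies in
$\mathscr{W}_{j,\eps}$ and contains $\ov P$, so $\ov P$ is a minimizer there too.

That set is presented in \cite{Sok3} as a connected component of $\mathscr{W}$.
This description needs a correction, as one can join the set to $\Pm$ inside
$\mathscr{W}$. Among the states of $\mathscr{W}$ that commute with $\tau$,
however, $\ov P$ does minimize the energy on its connected component. Both facts
are proved in Section~\ref{scomp}. Finally, for these states the statements of
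\cite{Sok3} have $1$ instead of $m$ in the bound on $\mu$ and in the leading term
of the energy. The proofs there concern $m$, as ours do.
\end{remark}

\begin{notation}
The constants $K$, and those implied by $\lesssim$ and $\mathcal{O}$, do not
depend on $\alpha$ or $\Lambda$. From Section~\ref{smodel} on they may depend on
$j$, and so may the smallness required of $\alpha$.
\end{notation}

\subsection{Remarks and notations about $\D$}\label{sD}

The operator $\D$ of \cite{LS,HLSo} is the Fourier multiplier
$g_0(|p|)\beta+g_1(|p|)\,\boldsymbol{\alpha}\cdot p/|p|$. It therefore has the
symmetries of $D_0$ listed above. By \cite{HLSo} and \cite[Appendix A]{Sok1}, one
can fix $L_0$ and $\Lambda_0>1$ so that, for small $\alpha$ in the regime
\eqref{regime}, $m=g_0(0)$ and
\begin{equation}\label{g}
\begin{array}{lll}
1\le g_0(r)\le\sqrt{3/2},& r\le g_1(r)\le rg_0(r)&\quad(0\le r<\Lambda),\\[2pt]
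|g_0(r)-m|\lesssim\alpha r^2,&|g_1(r)-vr|\lesssim r^2&\quad(0\le r\le1).
\end{array}
\end{equation}
This is our only use of the conditions on $\Lambda$. In particular $|\D|\ge1$,
$|\D|\ge|\nabla|$ and $1\le v\le m$, and $\lambda$ is of order $\alpha^{-1}$.

We define a radial multiplier $T$ by $(\D)^2=m^2+v^2T$ on $\HL$, and by
$T(p)=|p|^2$ for $|p|\ge\Lambda$. Using \eqref{g} separately for $|p|\le1$ and
$|p|\ge1$, we get
\begin{equation}\label{T}
|p|^2\lesssim T(p)\lesssim|p|^2,\qquad
\big|T(p)-|p|^2\big|\lesssim(\alpha+|p|)\,|p|^2 .
\end{equation}

\section{Description of the model}\label{smodel}

\subsection{Fields and pair states}

We treat both theorems at once, with the following conventions.
\begin{center}
\begin{tabular}{l|cccc}
&$\Y$&group $\mathbf{G}$&$\hh$&$d$\\\hline
Case I (Theorem~\ref{main1})&$\Is$&trivial&$\mathfrak{H}$&$1$\\
Case II (Theorem~\ref{main2})&$\Ch$&generated by $\mathbf{S}$ and $\tau$&
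$\hh_{j,j,\eps}$&$2j+1$
\end{tabular}
\end{center}
We set $\hh_\Lambda=\hh\cap\HL$ and $\hh_\uparrow=\{f\in\hh,\ f_\downarrow=0\}$.

The kernels with $X(x,y)^*=X(y,x)$ and $\nx{X}<\infty$ form a real Hilbert space.
The space of \emph{fields} is its closed subspace
\[
\XX=\{X,\ \Y X\Y^{-1}=-X\text{ and }UXU^{-1}=X\text{ for all }U\in\mathbf{G}\}.
\]
Let $V_f=|f|^2*|\cdot|^{-1}$. The Cauchy-Schwarz inequality and Kato's inequality
$|x|^{-1}\le\frac\pi2|\nabla|$ give
\begin{equation}\label{kato}
\nr{R_Xf}^2\le\nx{X}^2\nr{V_f}_\infty,\qquad
\nr{V_f}_\infty\le\frac\pi2\ps{f}{|\nabla|f},\qquad
\nx{A}^2\le\frac\pi2\Tr(A^*|\nabla|A).
\end{equation}

To $f\in\hh\cap H^1$ we attach functions $f_1,\dots,f_d$. In Case I we take
$f_1=f$. In Case II we take the functions \eqref{pw} with the same $a,b$ as $f$.
We also put $f_{d+k}=\Y f_k$. Each map $f\mapsto f_k$ is real-linear and preserves
$\nr{f}$ and $\nr{\nabla f}$. Define
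\[
\Gamma_f=\sum_{k=1}^d\kb{f_k}{f_k},\qquad
N_f=\Gamma_f-\Y\Gamma_f\Y^{-1}\in\XX,\qquad
W(f)=\frac1{2d}\nx{N_f}^2 .
\]
Note that $W(U_\lambda f)=\lambda W(f)$. By symmetry (and Schur's lemma in
Case II),
\begin{equation}\label{dual}
\px{X}{N_f}=2d\,\ps{f}{R_Xf}\qquad\text{for all }X\in\XX .
\end{equation}
Taking $X=N_f$ and using \eqref{kato}, we obtain
\begin{equation}\label{W}
W(f)\le2d\,\nr{f}^2\nr{V_f}_\infty\lesssim\nr{f}^3\nr{\nabla f}.
\end{equation}
Moreover
\begin{equation}\label{NN}
\px{N_f}{N_g}=\sum_{k,l=1}^{2d}\pm D(f_k^*g_l,f_k^*g_l),
\end{equation}
with fixed signs, and
$|D(\rho,f^*g)|\le\nr{\rho}_{L^1}\nr{V_f}_\infty^{1/2}\nr{V_g}_\infty^{1/2}$.
It follows that
\begin{equation}\label{lip}
|W(f)-W(g)|\lesssim\nr{f-g}\quad\text{on bounded subsets of }\hh\cap H^1 .
\end{equation}

\subsection{The vacuum in a given field}

For $X\in\XX$ and $\Pm+Q\in\mathscr{N}$, let
\[
\LL(X,Q)=\Tr(|\D|Q^2)-\alpha\px{X}{Q}+\frac\alpha2\nx{X}^2 .
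\]
If $\Y Q\Y^{-1}=-Q$, then $\rho_Q$ and $\Tr_{\Pm}Q$ equal their opposites, so they
vanish and
\begin{equation}\label{square}
\LL(X,Q)=\EE(Q)+\frac\alpha2\nx{X-Q}^2 .
\end{equation}
On the ball $\BB=\{X\in\XX,\ \alpha\nx{X}\le\frac13\}$ we define
\begin{gather*}
D_X=\D-\alpha\Pi_\Lambda R_X\Pi_\Lambda,\qquad P_X=\chi_{(-\infty,0)}(D_X),\\
\gamma_X=P_X-\Pm,\qquad G(X)=\LL(X,\gamma_X).
\end{gather*}

\begin{lemma}\label{vac}
Let $X\in\BB$.
\begin{enumerate}
\item For $f\in\HL$ we have $\alpha\nr{R_Xf}\le\frac12\nr{\D f}\le\nr{D_Xf}$. The
operators $D_X-\D$ and $\gamma_X$ are continuous functions of $X$ with values in
$\mathfrak{S}_2$, and $\gamma_X\in\XX$.
\item For all $\Pm+Q\in\mathscr{N}$,
\begin{equation}\label{stab}
\LL(X,Q)-G(X)=\Tr\big(|D_X|(Q-\gamma_X)^2\big)\ge\frac1\pi\nx{Q-\gamma_X}^2 .
\end{equation}
\item If $X+Z\in\BB$, then
\begin{equation}\label{conv}
\frac\alpha2(1-2\alpha)\nx{Z}^2\le
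G(X+Z)-G(X)-\alpha\px{X-\gamma_X}{Z}\le\frac\alpha2\nx{Z}^2 .
\end{equation}
In particular, as $\gamma_0=0$,
\begin{equation}\label{G}
\frac\alpha2(1-2\alpha)\nx{X}^2\le G(X)\le\frac\alpha2\nx{X}^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{kato},
$\alpha^2\nr{R_Xf}^2\le\frac\pi{18}\ps{f}{|\D|f}\le\frac14\nr{\D f}^2$. Hence
$D_X^2\ge\frac14(\D)^2$, and $|D_X|\ge\frac12|\D|$ because the square root is
operator monotone. For $A$ of finite rank on $\HL$,
\[
|\Tr(A^*R_X)|=|\px{A}{X}|\le(\pi\Lambda/2)^{1/2}\nr{A}_{\mathfrak{S}_2}\nx{X}.
\]
So $X\mapsto\Pi_\Lambda R_X\Pi_\Lambda$ is bounded from $\XX$ to $\mathfrak{S}_2$.
The negative spectrum of $D_X$ lies in $[-\frac32\nr{\D},-\frac12]$. Integrating
the resolvent identity on a fixed contour around this interval gives the claim on
$\gamma_X$ in $\mathfrak{S}_2$. Finally $D_X$ commutes with $\mathbf{G}$ and
anticommutes with $\Y$, so that $\gamma_X\in\XX$.

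2. Let $\Sigma_0=1-2\Pm$ and $\Sigma=1-2P_X$ be the signs of $\D$ and $D_X$. Put
$\delta=Q-\gamma_X$ and $A=\D\delta\in\mathfrak{S}_2$. Any two projectors satisfy
$2(P-P')^2=\{1-2P',P-P'\}$. Therefore
\[
2|\D|(Q^2-\gamma_X^2)=A+\Sigma_0A\Sigma_0,\qquad
2|D_X|\delta^2=D_X\delta+\Sigma D_X\delta\,\Sigma .
\]
The operator $D_X\delta-A$ is trace class, with trace $-\alpha\px{X}{\delta}$. The
operator
\[
\Sigma A\Sigma-\Sigma_0A\Sigma_0=(\Sigma-\Sigma_0)A\Sigma+\Sigma_0A(\Sigma-\Sigma_0)
\]
is trace class too, and by cyclicity its trace is
$\Tr\big(A(\Sigma^2-\Sigma_0^2)\big)=0$. This proves the equality in \eqref{stab}.
The inequality follows from $|D_X|\ge\frac12|\nabla|$ and \eqref{kato}.

3. We have $\LL(X+Z,Q)=\LL(X,Q)+\alpha\px{X-Q}{Z}+\frac\alpha2\nx{Z}^2$. The choice
$Q=\gamma_X$ gives the upper bound, since $G(X+Z)\le\LL(X+Z,Q)$. Now choose
$Q=\gamma_{X+Z}$ and put $t=\nx{Q-\gamma_X}$. By \eqref{stab}, the middle term of
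\eqref{conv} is at least
\[
\frac{t^2}\pi-\alpha t\nx{Z}+\frac\alpha2\nx{Z}^2
\ge\Big(\frac\alpha2-\frac{\pi\alpha^2}4\Big)\nx{Z}^2 .\qedhere
\]
\end{proof}

\subsection{The non-relativistic energy}

\begin{lemma}\label{weak}
Let $(h_n)$ be bounded in $H^1$.
\begin{enumerate}
\item If $h_n\rightharpoonup0$, then $V_{h_n}\to0$ pointwise, and
$\nx{\,\kb{g}{h_n}\,}^2=\int|g|^2V_{h_n}\to0$ for all $g\in\mathfrak{H}$.
\item If $h_n\in\hh$ and $\inf_n\nr{V_{h_n}}_\infty>0$, then a subsequence has a
non-zero weak limit, after translations in Case I.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hardy's inequality,
$V_h(x)\le2\nr{\nabla h}\nr{h}_{L^2(B(x,r))}+\nr{h}^2/r$ for all $r>0$. The first
point follows by Rellich's theorem and dominated convergence.

For the second, it is thus enough to have $\inf_nV_{h_n}(0)>0$. In Case I we get
this by translating. In Case II, any $h\in\hh$ satisfies
$|h(r\omega)|^2\lesssim|a(r)|^2+|b(r)|^2$, so Newton's theorem gives
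$\nr{V_h}_\infty\lesssim\int_0^\infty(|a|^2+|b|^2)\,r\,dr=V_h(0)$.
\end{proof}

For $u\in\hh_\uparrow\cap H^1$, let
\[
\Enr(u)=\nr{\nabla u}^2-W(u),\qquad\enr=\inf_{\nr{u}=1}\Enr(u).
\]
The kernels $\Gamma_u$ and $\Y\Gamma_u\Y^{-1}$ occupy different matrix blocks, so
$W(u)=\nx{\Gamma_u}^2/d$. Thus $\Enr$ is the Pekar energy in Case I, where
$\enr=E_{\mathrm{PT}}(1)$ because $\nr{\nabla|u|}\le\nr{\nabla u}$. In Case II it
is $\mathcal{E}_{j,\eps}/d$.

\begin{lemma}\label{nr}
We have $-\infty<\enr<0$. Every minimizing sequence has a subsequence converging in
$L^2$ to a minimizer, after translations in Case I. Minimizers belong to $H^2$.
\end{lemma}

\begin{proof}
Dilations show that $\enr<0$. By \eqref{W}, $\enr$ is finite, a minimizing sequence
$(u_n)$ is bounded in $H^1$, and $\liminf\nr{V_{u_n}}_\infty>0$. By
Lemma~\ref{weak} we may assume $u_n=u+h_n$ with $u\ne0$ and $h_n\rightharpoonup0$.
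The first point of that lemma gives $\nx{N_{u_n}-N_u-N_{h_n}}\to0$. It also gives
$\px{N_u}{N_{h_n}}\to0$, by \eqref{NN} and $D(g^*h,g^*h)\le\int|g|^2V_h$. Hence
\[
\Enr(u_n)=\Enr(u)+\Enr(h_n)+o(1).
\]
By homogeneity, $\Enr(f)\ge\enr\nr{f}^4$ when $\nr{f}\le1$. With $t=\nr{u}^2>0$ we
get $\enr\ge\enr\big(t^2+(1-t)^2\big)$, which forces $t=1$. So $u_n\to u$ in $L^2$,
and $u$ is a minimizer by \eqref{lip}. A minimizer solves
\begin{equation}\label{ELnr}
-\Delta u-2R_{N_u}u=\big(\enr-W(u)\big)u,
\end{equation}
and $\Delta u\in L^2$ by \eqref{kato}.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\subsection{Strategy and tools of the proof}

For $X\in\BB$ the space $\hh_\Lambda$ is invariant under $D_X$. Let
$\mu(X)\ge\frac12$ be the bottom of the positive spectrum of $D_X$ on this space. By
Weyl's theorem it is an eigenvalue whenever $\mu(X)<m$. We are going to minimize
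\[
\boxed{\,F(X)=G(X)+2d\,\mu(X),\qquad X\in\BB.\,}
\]
This is the energy of the vacuum in the field $X$, plus that of $d$ pairs. A
minimizer will turn out to be $\ov Q$ itself.

We bound $\mu(X)$ with Temple's argument \cite{Te}. Let $g\in\hh_\Lambda$ be a unit
vector such that $\eta=\ps{g}{D_Xg}>0$. Since $D_X(D_X-\mu(X))\ge0$ on
$\hh_\Lambda$, we have $\mu(X)\eta\le\nr{D_Xg}^2=\eta^2+\nr{(D_X-\eta)g}^2$. Hence
\begin{equation}\label{temple}
\mu(X)\le\eta+\eta^{-1}\nr{(D_X-t)g}^2\qquad\text{for all }t\in\mathbb{R}.
\end{equation}

\subsection{Upper bound and a priori estimates}

\begin{lemma}\label{upper}
We have $\inf_\BB F\le2dm+d\frac\alpha\lambda\enr+K\alpha^3<2dm$.
\end{lemma}

\begin{proof}
Fix a minimizer $u$ for $\enr$, and let $f=U_{1/\lambda}u$ and
$g=\Pp f/\nr{\Pp f}\in\hh_\Lambda$. For a unit upper spinor $\xi\in\mathbb{C}^4$ and
$|p|<\Lambda$, \eqref{g} gives
\[
|\Pm(p)\xi|^2=\frac12\Big(1-\frac{g_0}{\sqrt{g_0^2+g_1^2}}\Big)\le|p|^2 .
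\]
As $\Lambda\ge1$, we get $\nr{f-\Pp f}\le\nr{\nabla f}\lesssim\alpha$. Thus
$\nr{g-f}\lesssim\alpha$, $\nr{\nabla g}\le(1+K\alpha)\nr{\nabla f}$ and
$\nr{\Delta g}\lesssim\alpha^2$. By \eqref{T} and \eqref{lip},
\[
\ps{g}{Tg}\le\lambda^{-2}\nr{\nabla u}^2+K\alpha^3,\qquad
W(g)=\lambda^{-1}W(u)+\mathcal{O}(\alpha^2).
\]
Take $X=N_g$. Then $\nx{X}^2=2dW(g)\lesssim\alpha$, so $X\in\BB$, and
$G(X)\le d\alpha W(g)$ by \eqref{G}. From $0\le|\D|-m\le\frac{\alpha\lambda}2T$ and
\eqref{kato} we get $\nr{(D_X-m)g}\lesssim\alpha^2$. So \eqref{temple} with $t=m$
and \eqref{dual} give
\[
\mu(X)\le m+\frac{\alpha\lambda}2\ps{g}{Tg}-\alpha W(g)+K\alpha^4 .
\]
Adding up proves the first inequality. The second holds for small $\alpha$, since
$\enr<0$ and $\alpha/\lambda$ is of order $\alpha^2$.
\end{proof}

Now let $X\in\BB$ satisfy $F(X)<2dm$, and write $\mu=\mu(X)$. By \eqref{G},
\begin{equation}\label{small}
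\frac\alpha4\nx{X}^2\le G(X)<2d(m-\mu).
\end{equation}
So $\mu<m$, and $D_X\psi=\mu\psi$ for some unit vector $\psi\in\hh_\Lambda$. Taking
the squared norm of $\D\psi=\mu\psi+\alpha\Pi_\Lambda R_X\psi$, we find
\begin{equation}\label{key}
m^2-\mu^2+v^2\ps{\psi}{T\psi}
=2\alpha\mu\ps{\psi}{R_X\psi}+\alpha^2\nr{\Pi_\Lambda R_X\psi}^2 .
\end{equation}
By Lemma~\ref{vac}, $\alpha\nr{R_X\psi}\le\mu$, so the right side is at most
$3m\alpha\nr{R_X\psi}$. Put $s=m-\mu+\nr{\nabla\psi}^2$. Then \eqref{T},
\eqref{kato} and \eqref{small} give
$s^2\lesssim\alpha^2\nx{X}^2\nr{V_\psi}_\infty\lesssim\alpha s\nr{V_\psi}_\infty$.
Therefore
\begin{equation}\label{novanish}
m-\mu\le s\lesssim\alpha\nr{V_\psi}_\infty\lesssim\alpha s^{1/2}.
\end{equation}
It follows that $s\lesssim\alpha^2$, and so
\begin{equation}\label{apriori}
m-\mu\lesssim\alpha^2,\qquad\nr{\nabla\psi}\lesssim\alpha,\qquad
\nx{X}^2\lesssim\alpha,\qquad\nr{R_X\psi}\lesssim\alpha .
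\end{equation}

\subsection{Existence of a minimizer and self-consistent equation}

\noindent -- Fix $\alpha$ and $\Lambda$. Let $(X_n)$ be a minimizing sequence for $F$
with $\sup_nF(X_n)<2dm$, and let $\psi_n\in\hh_\Lambda$ be unit eigenvectors for
$\mu(X_n)$. As $G\ge0$, the numbers $m-\mu(X_n)$ are bounded away from zero. By
\eqref{novanish}, so are the $\nr{V_{\psi_n}}_\infty$. In Case I, $\BB$ and $F$ are
translation invariant. By Lemma~\ref{weak} we may thus assume
\[
X_n\rightharpoonup X\in\BB,\qquad
\psi_n\rightharpoonup\psi_\infty\ne0\ \text{ in }H^1,\qquad
\mu(X_n)\to\mu_\infty\ge\tfrac12 .
\]
For $g\in\HL$, the same lemma shows that $\kb{g}{\psi_n}\to\kb{g}{\psi_\infty}$ in
the norm $\nx{\cdot}$. Hence
\[
\ps{g}{R_{X_n}\psi_n}=\big\langle\,\kb{g}{\psi_n}\,,X_n\big\rangle_{\mathrm{Ex}}
\longrightarrow\ps{g}{R_X\psi_\infty}.
\]
So $D_X\psi_\infty=\mu_\infty\psi_\infty$, and $\mu(X)\le\mu_\infty$. Moreover
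$G(X)\le\liminf G(X_n)$ by the lower bound in \eqref{conv}. Thus $X$ minimizes $F$.

\smallskip
\noindent -- By \eqref{apriori}, $X$ lies in the interior of $\BB$. Let
$\psi\in\hh_\Lambda$ be a unit eigenvector for $\mu=\mu(X)\in(0,m)$, and let
$Z\in\XX$. We apply \eqref{temple} to the field $X+\theta Z$, with $g=\psi$ and
$t=\mu$. For small real $\theta$ this gives
\[
\mu(X+\theta Z)\le\mu-\alpha\theta\ps{\psi}{R_Z\psi}+o(\theta).
\]
Together with \eqref{conv} and \eqref{dual}, we obtain
\[
0\le F(X+\theta Z)-F(X)\le\alpha\theta\px{X-\gamma_X-N_\psi}{Z}+o(\theta).
\]
Since $\theta$ has either sign and $X-\gamma_X-N_\psi\in\XX$, we conclude that
\begin{equation}\label{scf}
X=\gamma_X+N_\psi .
\end{equation}

\noindent -- Set $\ov Q=X$ and $\ov P=\Pm+X=P_X+\Gamma_\psi-\Y\Gamma_\psi\Y^{-1}$. We
have $D_X=\mu$ on $\Ran\Gamma_\psi$ and $D_X=-\mu$ on its image by $\Y$. So $\ov P$
is a projector in $\mathscr{N}$ that commutes with $D_X$. As $\ov Q\in\XX$, its
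charge and density vanish, and $D_X=D^{(\Lambda)}_{\ov Q}$. Hence $\ov P$ is a
critical point of the announced form, in $\mathscr{M}_{\mathscr{I}}$ in Case I and in
$\mathscr{W}$ in Case II. By \eqref{square}, \eqref{stab} and \eqref{scf},
\begin{equation}\label{value}
\EE(\ov Q)=\LL(X,X)=G(X)+\Tr(|D_X|N_\psi^2)=\min_\BB F .
\end{equation}

\subsection{Lower bound and non-relativistic limit}

\noindent -- We keep $X$, $\psi$ and $\mu$ as above. Dividing \eqref{key} by $m$ and
using \eqref{apriori}, we get
\[
2(\mu-m)=\alpha\lambda\ps{\psi}{T\psi}-2\alpha\ps{\psi}{R_X\psi}
+\mathcal{O}(\alpha^4).
\]
By \eqref{G}, \eqref{apriori} and \eqref{dual},
\[
G(X)-2d\alpha\ps{\psi}{R_X\psi}
\ge\frac\alpha2\nx{X}^2-\alpha\px{X}{N_\psi}-K\alpha^3
\ge-d\alpha W(\psi)-K\alpha^3 .
\]
Let $w=U_\lambda\psi$, which is bounded in $H^1$, and
$T_\lambda(p)=\lambda^2T(p/\lambda)$. We have shown that
\begin{equation}\label{lower}
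F(X)\ge2dm+d\frac\alpha\lambda\big(\ps{w}{T_\lambda w}-W(w)\big)-K\alpha^3 .
\end{equation}

The lower components of $D_X\psi=\mu\psi$ give
$\nr{(g_0+\mu)\psi_\downarrow}\le\nr{g_1\psi}+\alpha\nr{R_X\psi}$, hence
$\nr{w_\downarrow}\lesssim\alpha$. By \eqref{T} we have $|p|^2\le M(p)T_\lambda(p)$
with $M(p)=1+K\alpha(1+|p|)$. So the function
$\widetilde u=M(-i\nabla)^{-1}w_\uparrow\in\hh_\uparrow$ satisfies
\[
\nr{\nabla\widetilde u}^2\le\ps{w}{T_\lambda w},\qquad
\nr{\widetilde u-w}\lesssim\alpha .
\]
Put $u=\widetilde u/\nr{\widetilde u}$. By \eqref{lip}, \eqref{lower} and
Lemma~\ref{upper},
\begin{equation}\label{chain}
\enr\le\Enr(u)\le\ps{w}{T_\lambda w}-W(w)+\mathcal{O}(\alpha)
\le\enr+\mathcal{O}(\alpha).
\end{equation}
Thus $\min F=2dm+d\frac\alpha\lambda\enr+\mathcal{O}(\alpha^3)$. In view of
\eqref{value}, this is Proposition~\ref{energy}.

\smallskip
\noindent -- Take a sequence of parameters with $\alpha\to0$. By \eqref{chain} and
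Lemma~\ref{nr}, along a subsequence $w$ tends in $L^2$ to a minimizer $u_\infty$ of
$\Enr$, after translations in Case I. Then
$\ps{w}{T_\lambda w}\to\nr{\nabla u_\infty}^2$ by \eqref{lip} and \eqref{chain}. By
\eqref{T}, $T_\lambda(p)/|p|^2$ is bounded and tends to $1$ pointwise. Since
$w\rightharpoonup u_\infty$ in $H^1$, the quantities $\ps{w}{T_\lambda u_\infty}$ and
$\ps{u_\infty}{T_\lambda u_\infty}$ also tend to $\nr{\nabla u_\infty}^2$. Hence
\[
\nr{\nabla(w-u_\infty)}^2\lesssim\ps{w-u_\infty}{T_\lambda(w-u_\infty)}
\longrightarrow0 .
\]
In Case II this is the third point of Theorem~\ref{main2}.

\smallskip
\noindent -- In Case I it shows that the $H^1$ distance from $w$ to the set of
minimizers tends to zero. If $u$ is a minimizer, then $|u|$ is a scalar one, so
$|u|=\phi(\cdot-z)$. By \eqref{ELnr}, the components of $u$ and the positive function
$|u|$ lie in the same eigenspace of $-\Delta-2V_u$, which is therefore
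one-dimensional. Thus $u=\phi(\cdot-z)\xi$ with $\xi$ a constant unit upper spinor.
The minimizers hence form the orbit of $(\phi,0,0,0)$ under translations and
$\mathbf{S}$. These transformations commute with $\Is$ and preserve the problem.
Applying a suitable one to $(\ov P,\psi)$ for each $(\alpha,\Lambda)$, we get
$U_\lambda\psi\to(\phi,0,0,0)$ in $H^1$. Theorem~\ref{main1} is proved.\qed

\section{Proofs of the results on the variational set}

We are now in Case II. To finish the proof of Theorem~\ref{main2}, we must check its
first point and show that $\EE\ge\min F$ on $\mathscr{W}_{j,\eps}$.

Only states with $\EE(Q)<2dm$ matter. For such a state in $\mathscr{W}$,
\eqref{kato} gives $(1-\frac{\pi\alpha}4)\Tr(|\D|Q^2)<2dm$. Hence, for small $\alpha$,
\begin{equation}\label{low}
\alpha\nx{Q}\le\tfrac13,\qquad\Tr Q^2<2d+1 .
\end{equation}
If the state lies in $\mathscr{W}_{j,\eps}$, then $Qf=f$ for a unit vector
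$f\in\hh_\Lambda$. By symmetry $Q=N_f$ on the $2d$-dimensional space $\Ran N_f$, and
\eqref{low} forces
\begin{equation}\label{kers}
\Ker(Q-1)=\Ran\Gamma_f,\qquad\Ker(Q+1)=\Ch\Ran\Gamma_f\perp\hh .
\end{equation}

\subsection{States commuting with the parity}\label{spar}

These are the states in $\mathscr{W}^\tau=\mathscr{N}\cap(\Pm+\XX)$. They leave
$\hh_\Lambda$ invariant. For two of them, let $\delta$ be the restriction of $P-P'$
to $\hh_\Lambda$, and consider the index \cite{ASS}
\[
\iota(P,P')=\dim\Ker(\delta-1)-\dim\Ker(\delta+1)=\Tr\delta^3 .
\]
The last equality holds because $1-P-P'$ anticommutes with $\delta$ and has square
$1-\delta^2$, so that the other non-zero eigenvalues come in opposite pairs. The
index is an integer and is continuous for the Hilbert-Schmidt norm. Following the
path $t\mapsto P_{tX}$, we get
\begin{equation}\label{index}
\iota(P,P_X)=\iota(P,\Pm)\qquad\text{for all }P\in\mathscr{W}^\tau,\ X\in\BB .
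\end{equation}

By \eqref{scf}, $\iota(\ov P,P_{\ov Q})=1$. So $\iota(\ov P,\Pm)=1$, and
$\ov P\in\mathscr{W}_{j,\eps}$. The first point of Theorem~\ref{main2} then follows
from \eqref{kers}.

Let $P=\Pm+Q\in\mathscr{W}^\tau\cap\mathscr{W}_{j,\eps}$ have energy less than $2dm$.
Then $Q\in\BB$ by \eqref{low}, and $\iota(P,P_Q)=1$ by \eqref{kers} and \eqref{index}.
So there is a unit vector $g\in\hh_\Lambda$ with $Pg=g$ and $P_Qg=0$. By symmetry
$(P-P_Q)^2\ge N_g^2$, and \eqref{stab} yields
\begin{equation}\label{minimal}
\EE(Q)=G(Q)+\Tr\big(|D_Q|(P-P_Q)^2\big)\ge G(Q)+2d\ps{g}{D_Qg}\ge F(Q)\ge\min_\BB F .
\end{equation}

\subsection{General states}

Let $\Pm+Q\in\mathscr{W}_{j,\eps}$ have energy less than $2dm$, and let $f$ be as in
\eqref{kers}. Then $Q=N_f+q$, where $q$ acts on $\mathfrak{H}'=\HL\ominus\Ran N_f$.
This space is invariant under $\Pm$, $\Ch$ and $\mathbf{G}$. Let $X$ be the orthogonal
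projection of $Q$ onto $\XX$. It lies in $\BB$ by \eqref{low}.

Let $\mathcal{D}'$ be the compression of $\D$ to $\mathfrak{H}'$. Its negative spectral
projector is the restriction of $\Pm$, and $|\mathcal{D}'|$ is the compression of
$|\D|$. So $\mathcal{D}'$ is bounded, has the same symmetries under $\Ch$ and
$\mathbf{G}$ as $\D$, and satisfies the form inequalities $|\mathcal{D}'|\ge1$ and
$|\mathcal{D}'|\ge|\nabla|$. The proof of Lemma~\ref{vac} used nothing else, so the
lemma holds on $\mathfrak{H}'$.

Let $\gamma'_X\in\XX$ be the vacuum it provides, and $\widetilde Q=N_f+\gamma'_X$. Then
$\Pm+\widetilde Q\in\mathscr{W}^\tau\cap\mathscr{W}_{j,\eps}$. The difference
$\LL(X,N_f+q)-\LL(X,q)$ does not depend on $q$. Hence \eqref{square} and
\eqref{stab}, the latter on $\mathfrak{H}'$, give
\begin{align*}
\EE(Q)+\frac\alpha2\nx{Q-X}^2=\LL(X,Q)
&\ge\LL(X,\widetilde Q)+\frac1\pi\nx{Q-\widetilde Q}^2\\
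&\ge\EE(\widetilde Q)+\frac1\pi\nx{Q-X}^2 .
\end{align*}
So $\EE(Q)\ge\EE(\widetilde Q)$, and $\EE(\widetilde Q)\ge\EE(\ov Q)$ by
\eqref{minimal} and \eqref{value}. Theorem~\ref{main2} is proved.\qed

\subsection{Connected components}\label{scomp}

It remains to justify Remark~\ref{compare}. On the connected component of $\ov P$ in
$\mathscr{W}^\tau$ we have $\iota(\cdot,\Pm)=1$. This component therefore lies in
$\mathscr{W}_{j,\eps}$, and $\ov P$ minimizes the energy on it.

To see that the parity cannot be dropped, take a unit vector
$f=\Pp(a\Phi^+_{j,\kappa})$ with $a$ real. The antiunitary map $\Is\Ch$ acts pointwise
and commutes with $\mathbf{S}$, $\tau$, $\beta$ and $\Pp$. So it preserves
$\Ran\Gamma_f$, that is, $\Ch\Ran\Gamma_f=\Is\Ran\Gamma_f$. The anti-self-adjoint
operator $A=\Is N_f^2$ then has finite rank and commutes with $\Ch$ and $\mathbf{S}$.
The path $e^{\theta A}\Pm e^{-\theta A}$, $0\le\theta\le\frac\pi2$, stays in
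$\mathscr{W}$ and joins $\Pm$ to $\Pm+N_f\in\mathscr{W}_{\mathbf{t}X^{j-1/2}}$.

\end{document}
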